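# Exact Capacities of Grain-Error Channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a granular magnetic medium, a stored bit may be overwritten by the bit before it. When this happens independently with probability $p$, the resulting channel with memory is known as the Bernoulli state channel, or the generalized Ising channel. Only bounds on its capacity have been available. We determine the capacity exactly for $p\le 1/5$ and for $p\ge 4/5$, in terms of the leading eigenvalue of a two-term functional equation, and we give the optimal input distribution at every block length. The same approach yields the capacity for non-overlapping grains of any bounded length, provided that long grains are sufficiently rare. For a fraction $\tau\le 1/8$ of worst-case grain-errors, we find the list-decoding capacity and the exponent of the generalized sphere-packing bound in closed form.

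## I. Introduction

A magnetic medium consists of grains, each of which holds one polarity. At very high densities a grain may cover several bit cells, and neither the write head nor the read head knows where this occurs [1]. A bit can then be replaced by its neighbor. Such a *grain-error* is visible only where the data change value, so the encoder can reduce the noise by changing value less often, at a cost in entropy. The basic question is how much information can be stored when this trade-off is made optimally.

In [2], Mazumdar, Barg, and Kashyap formulated combinatorial and probabilistic models with non-overlapping grains. Sharov and Roth [3] allowed the errors to overlap. In [4], Gabrys, Yaakobi, and Dolecek constructed codes for the overlapping model and bounded their size by a feasible solution of a linear program. Further bounds appear in [5]–[7].

The probabilistic overlapping model was studied by Iyengar, Siegel, and Wolf [8], who bounded its capacity and the rates of independent and Markov inputs. For $p=1/2$ it is the Ising channel of Berger and Bonomi [9]. Its capacity *with feedback* was found for $p=1/2$ in [10] and for a range of $p$ in [11]. Without feedback, which is the case relevant to storage, close numerical bounds are known [11], [12]. To our knowledge, the capacity had not been determined for any $0<p<1$.

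Our main result is an exact formula. Let $h$ be the binary entropy function in nats, and put

$$q=1-p,\qquad r=\frac pq,\qquad J=\frac{h(p)}{2q^2}. \tag{1}$$

For $p<1/2$ there is exactly one number $\Lambda(p)$ for which the equation

$$e^{Js}\varphi(1-rs)+e^{-Js}\varphi(-1-rs)=\Lambda(p)\,\varphi(s) \tag{2}$$

has a positive continuous solution on $|s|\le 1/(1-r)$. Theorem 2 states that the capacity satisfies

$$\boxed{\,C(p)=C(1-p)=\ln\Lambda(p)-\frac{h(p)}{2(1-p)}\qquad\text{for }0<p\le \tfrac15 .\,}$$

We also prove two companion results. Theorem 3 gives the capacity for non-overlapping grains of bounded length when long grains are rare, which includes the channel of [2] at small noise. Theorem 4 concerns the worst-case model of [4] with $\tau n$ errors, $\tau\le1/8$. It shows that the list-decoding capacity and the exponent of the linear program of [4] both equal $(1+\tau)\big(\ln 2-h(\frac{\tau}{1+\tau})\big)$.

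We start from Muroga's formula for an invertible channel matrix [13]. It always gives an upper bound, and Lutz [14] used it in this way for the trapdoor channel. The bound is attained only if a certain signed vector with $2^n$ entries is nonnegative. Positivity statements of this kind were proved in [15], [16] for channels whose state is the previous output. There the optimal output is a Markov chain supplied by the feedback problem. A similar condition underlies Gray's rate-distortion function of a Markov source at small distortion [17]. For grain-errors the state is hidden from the reader, and the optimal output turns out to have infinite memory. It is a spin chain with exponentially decaying interaction, of the type studied by Kac and Baker [18].

Section II defines the channels and collects tools. Section III derives the upper bound, and Section IV constructs an input that attains it. Section V treats non-overlapping grains, and Section VI treats worst-case errors. Section VII lists the cases that remain open.

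## II. Preliminaries

Section II-A describes the errors and channels. Section II-B recalls Muroga's formula. Section II-C reviews an inversion identity that is needed only in Section V. Logarithms are natural, and $[n]=\{1,\dots,n\}$.

### A. Grain-errors and channel models

Stored words are vectors $\mathbf x\in\{+1,-1\}^n$. A position $i\ge2$ is a *boundary* of $\mathbf x$ if $x_i\ne x_{i-1}$. The number of boundaries is $\omega(\mathbf x)$.

**Definition 1.** The *error-ball* $\mathcal B_t(\mathbf x)$ consists of the words obtained by choosing at most $t$ boundaries of $\mathbf x$ and changing the symbols in those positions.

**Definition 2.** The *overlapping channel* with parameter $p$ has $Y_1=x_1$. Independently for each $i\ge 2$, it has $Y_i=x_{i-1}$ with probability $p$ and $Y_i=x_i$ otherwise.

**Example 1.** The word $(+,+,-,+)$ has boundaries $3$ and $4$. It is read as $(+,+,-,+)$, $(+,+,+,+)$, $(+,+,-,-)$, or $(+,+,+,-)$, with probabilities $q^2$, $pq$, $pq$, and $p^2$.

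**Definition 3.** Let $(p_1,\dots,p_b)$ be a probability vector with $p_1=1-\varepsilon>0$. Partition $\mathbb Z$ into intervals by a stationary renewal process with this length distribution. The nonempty intersections of these intervals with $[n]$ are the *grains*. In the *non-overlapping channel*, each cell outputs the input of the first cell of its grain.

The channel of [2] is the case $b=2$ of Definition 3.

For either channel, let $W(\mathbf x,\mathbf y)$ be the $2^n\times2^n$ transition matrix, and let $C_n$ be the maximum of $I(\mathbf X;\mathbf Y)$. Both are indecomposable finite-state channels, and our convention at the left end changes mutual information by $O(1)$. The operational capacity is therefore $C=\lim C_n/n$ [19, Secs. 4.6 and 5.9]. For the overlapping channel, $C(p)=C(1-p)$ [8, Prop. 1].

### B. Muroga's formula

Functions are column vectors and distributions are row vectors. Let $H(\mathbf x)$ be the entropy of the row $W(\mathbf x,\cdot)$.

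**Lemma 1** (cf. [13]). *Suppose $WF=H$. Put $Z_F=\sum_{\mathbf y}e^{-F(\mathbf y)}$ and $Q=e^{-F}/Z_F$. Then $C_n\le\ln Z_F$. If $W$ is invertible, equality holds if and only if $QW^{-1}\ge0$, and in that case $QW^{-1}$ is the unique optimal input.*

*Proof.* For every $\mathbf x$,
$$D(W(\mathbf x,\cdot)\|Q)=-H(\mathbf x)+(WF)(\mathbf x)+\ln Z_F=\ln Z_F .$$
An input $P$ thus has mutual information $\ln Z_F-D(PW\|Q)$. The entries of $QW^{-1}$ sum to one because $W\mathbf 1=\mathbf 1$. ∎

### C. Heaps

Fix a finite collection of intervals, called *letters*, with lengths between $2$ and $b$. A *pattern* $G$ is a set of pairwise disjoint letters. A *heap* $\Theta$ is a word in the letters, where two consecutive letters may be exchanged whenever they are disjoint. Its number of letters is $|\Theta|$. The identity of Cartier and Foata [20] states that, as formal series,

$$\Big(\sum_G(-1)^{|G|}G\Big)^{-1}=\sum_\Theta\Theta . \tag{3}$$

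**Claim 1.** *Let $u_0=2^{-b-1}$. The heaps whose letters lie in an interval of $\ell$ cells satisfy $\sum_\Theta u_0^{|\Theta|}\le2^\ell$.*

*Proof.* We may assume that all subintervals of lengths $2,\dots,b$ are letters. By (3), the generating function of the heaps is $1/D_\ell(u)$, where
$$D_0=1,\qquad D_\ell=D_{\ell-1}-u\sum_{k=2}^{\min(b,\ell)}D_{\ell-k}.$$
For complex $|u|\le u_0$, induction gives $|D_\ell|\ge|D_{\ell-1}|/2$, since $u_0\sum_{k=2}^b2^{k-1}<1/2$. So the series converges at $u_0$, and its value is at most $2^\ell$. ∎

## III. An Upper Bound on the Capacity

In this section and the next, $W$ is the overlapping channel, $0<p<1/2$, and $q,r,J$ are as in (1). We have $H(\mathbf x)=h(p)\,\omega(\mathbf x)$. Solving $WF=H$ therefore amounts to estimating the number of input boundaries from the output without bias.

**Lemma 2.** *Define $s_1=qy_1$ and $s_i=y_i-rs_{i-1}$. Then $WF=H$ for*

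$$F(\mathbf y)=J\sum_{i=2}^n(q-y_is_{i-1}). \tag{4}$$

*Proof.* Fix the input $\mathbf x$. For $i\ge2$ we have $\mathbb E Y_i=qx_i+px_{i-1}$, so $\mathbb E s_i=qx_i$ by induction. Since $Y_i$ is independent of $s_{i-1}$,
$$\mathbb E[q-Y_is_{i-1}]=q-q(qx_ix_{i-1}+p)=q^2(1-x_ix_{i-1}).$$
Each boundary contributes $2q^2J=h(p)$ to $\mathbb E F$, and each other position contributes zero. ∎

The corresponding output distribution is

$$Q(\mathbf y)\ \propto\ \exp\Big(J\sum_{i<j}(-r)^{j-i-1}y_iy_j\Big), \tag{5}$$

where $y_1$ is replaced by $qy_1$ in the exponent.

Let $(L\varphi)(s)$ denote the left side of (2). The maps $s\mapsto\pm1-rs$ preserve the interval $|s|\le1/(1-r)$, so $L$ acts on the continuous functions on this interval.

**Lemma 3.** *Equation (2) has a positive continuous solution for exactly one number $\Lambda$. Moreover, $\Lambda^{-n}L^n\mathbf 1$ lies between two positive constants that do not depend on $n$.*

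*Proof.* Let $A=J/(1-r)$. The positive functions with $\varphi(0)=1$ and $\varphi(s)\le e^{A|s-s'|}\varphi(s')$ for all $s,s'$ form a compact convex set. Since $J+rA=A$, the continuous map $\varphi\mapsto L\varphi/(L\varphi)(0)$ preserves this set. Schauder's theorem gives a fixed point, which solves (2).

Any positive continuous solution lies between two positive constants, and $L$ preserves order. This gives the bounds on $L^n\mathbf 1$, and these bounds determine $\Lambda$. ∎

**Theorem 1.** *For $0<p<1/2$, we have $C(p)\le\ln\Lambda(p)-h(p)/(2q)$.*

*Proof.* Summing over $y_n,\dots,y_2$ in turn gives
$$Z_F=e^{-(n-1)qJ}\sum_{y_1=\pm1}(L^{n-1}\mathbf 1)(qy_1).$$
Apply Lemmas 1 and 3, and note that $qJ=h(p)/(2q)$. ∎

## IV. A Capacity-Achieving Input

Section IV-A inverts the channel and writes down the only input that could meet the bound. Section IV-B proves that this input is a probability distribution when $p\le1/5$. Section IV-C states the resulting capacity.

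### A. The construction

**Lemma 4.** *The matrix $W$ is invertible, and $W^{-1}(\mathbf y,\mathbf x)=\mathbb 1[y_1=x_1]\prod_{i=2}^nk_i(y_i)$, where*
$$k_i(y)=\begin{cases}q^{-1}\,\mathbb 1[y=x_i]&\text{if }x_i\ne x_{i-1},\\ \mathbb 1[y=x_i]-r\,\mathbb 1[y\ne x_i]&\text{if }x_i=x_{i-1}.\end{cases}$$

*Proof.* Send a word $\mathbf x'$ through the channel. We must show that the product has expectation $\mathbb 1[\mathbf x'=\mathbf x]$. Its factors are independent, and each has mean one when $\mathbf x'=\mathbf x$.

Otherwise let $i$ be the first position where the words differ. If $i=1$, the first factor vanishes. If $i$ is a boundary of $\mathbf x$, then $x_i'=x_{i-1}'=-x_i$, so $k_i(Y_i)=0$. In the remaining case $x'_{i-1}=x_i=-x_i'$, so $k_i(Y_i)$ has mean $p-rq=0$. ∎

**Construction 1.** With $Q$ as in (5), let

$$P(\mathbf x)=(QW^{-1})(\mathbf x)=q^{-\omega(\mathbf x)}\sum_E(-r)^{|E|}\,Q(\mathbf x^E). \tag{6}$$

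Here $E$ ranges over the subsets of $\{i\ge2:x_i=x_{i-1}\}$, and $\mathbf x^E$ is $\mathbf x$ with the symbols in $E$ changed.

### B. Positivity

The sum (6) can have exponentially many terms of each sign. We evaluate it from right to left and show that the partial sums stay in an explicit set of functions. The following bounds on the parameters will be used.

**Claim 2.** *If $0<p\le1/5$, then $r\le1/4$, $J\le0.391$, and $r\le0.64J$. Consequently,*
$$e^{2J/3}\le1.3,\qquad e^{1.6J}\le1.87,\qquad e^{-4J}\ge0.209,$$
$$e^{-4J}+1.09J\le1,\qquad e^{-2.4J}+1.46J\le1. \tag{7}$$

*Proof.* The quantities $r$ and $J$ increase with $p$. So does $r/J=2pq/h(p)$, because
$$\frac{h(p)}{pq}=\sum_{k\ge1}\frac{p^{k-1}+q^{k-1}}k$$
decreases on $(0,1/2]$. The first three bounds thus follow from $h(1/5)=0.50040\ldots$. The other five hold at $J=0$ and at $J=0.391$. They hold in between by monotonicity or convexity. ∎

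**Lemma 5.** *If $0<p\le1/5$, then $P(\mathbf x)>0$ for every $n$ and every $\mathbf x$.*

*Proof.* Put $\varphi_n=1$ and, for $i=n,\dots,2$,
$$\varphi_{i-1}(s)=e^{Jx_is}\varphi_i(x_i-rs)-\mathbb 1[x_i=x_{i-1}]\;re^{-Jx_is}\varphi_i(-x_i-rs).$$
By (4) and Lemma 4, $P(\mathbf x)$ is a positive multiple of $\varphi_1(qx_1)$.

We work on $S=[-4/3,4/3]$, which is preserved by the maps $s\mapsto\pm1\pm rs$. Define
$$a_i(s)=\varphi_i\big(x_i(1-rs)\big),\qquad \bar a_i(s)=\varphi_i\big(x_i(-1-rs)\big).$$
The recursion becomes

$$\varphi_{i-1}(x_iv)=e^{Jv}a_i(v)-\mathbb 1[x_i=x_{i-1}]\;re^{-Jv}\bar a_i(v). \tag{8}$$

Since $1-rq=q$, we have $\varphi_1(qx_1)=a_1(q)$. It suffices to prove that $a_1>0$ on $S$.

To a pair $(a,\bar a)$ with $a>0$ on $S$, attach the functions $g=a'/a$ and $\xi=e^{-2J}\bar a/a$. The pair has *type A* or *type B* if the corresponding bounds hold throughout $S$:
$$\begin{array}{llll}
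\text{A:}&0\le g\le J/3,&0<\xi\le1.3,&|\xi'|\le J\xi/3;\\
\text{B:}&-0.8J\le g\le J/3,\quad&-0.4\le\xi\le1,\quad&|\xi'|\le1.5J.
\end{array}$$
The pair $(a_n,\bar a_n)=(1,1)$ has type A. Assume that $(a,\bar a)=(a_i,\bar a_i)$ has one of the two types. We show that the pair with index $i-1$, whose quantities are marked by a star, also has one of them.

**Case 1: $x_i\ne x_{i-1}$.** By (8),
$$a_*(s)=e^{J(rs-1)}a(rs-1)>0,\qquad \bar a_*(s)=e^{J(rs+1)}a(rs+1).$$
Hence
$$g_*(s)=r\big(J+g(rs-1)\big),\qquad \xi_*(s)=\exp\int_{rs-1}^{rs+1}g .$$
Both types have $-0.8J\le g\le J/3$. It follows that $0\le g_*\le J/3$ and $0<\xi_*\le e^{2J/3}\le1.3$. Also $|\xi_*'/\xi_*|\le r(0.8+\frac13)J\le J/3$. The new pair has type A.

**Case 2: $x_i=x_{i-1}$.** We show that the new pair has type B. Regard the following as functions of $s\in S$:
$$v_1=1-rs,\qquad v_2=-1-rs,\qquad m=re^{2Jrs},\qquad \rho_j=m\,\xi(v_j),\qquad \theta=\frac{a(v_2)}{a(v_1)}.$$
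Claim 2 gives $m\le1.3r\le0.325$. For both types $\rho_1\le 0.4225<1$, so (8) yields
$$a_*=e^{Jv_1}a(v_1)(1-\rho_1)>0,\qquad \xi_*=\theta\,\frac{e^{-4J}-\rho_2}{1-\rho_1}.$$
Put
$$d_j=\frac{\rho_j'}{1-\rho_1}=\frac{rm\,\big(2J\xi(v_j)-\xi'(v_j)\big)}{1-\rho_1}.$$
Differentiation gives

$$g_*=-r\big(J+g(v_1)\big)-d_1,\qquad \xi_*'=\xi_*\Big(r\big(g(v_1)-g(v_2)\big)+d_1\Big)-\theta d_2. \tag{9}$$

For both types, the term $-r(J+g(v_1))$ lies in $[-J/3,0]$.

*Suppose the old pair has type A.* Then $\theta\le1$ and $0<\rho_j\le1.69r\le\min(0.4225,\,1.09J)$. The first inequality in (7) gives $\xi_*\le1$. In the other direction,
$$\xi_*\ge-\frac{0.4225-0.209}{0.5775}>-0.4 .$$
Next,
$$0\le d_j\le\frac14\cdot\frac{7J}3\cdot\frac{0.4225}{0.5775}<0.43J .$$
By (9), $-0.77J\le g_*\le0$ and $|\xi_*'|\le(\frac1{12}+0.86)J<1.5J$.

*Suppose the old pair has type B.* Then $\theta\le e^{1.6J}\le1.87$ and $-0.4m\le\rho_j\le m$. Since $m\le0.832J$, we have $1.748m\le1.46J$. The second inequality in (7) then gives
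$$\xi_*\le\frac{e^{-2.4J}+0.748m}{1-m}\le1 .$$
In the other direction,
$$\xi_*\ge-1.87\cdot\frac{0.325-0.209}{0.675}>-0.4 .$$
We have $-2.3J\le2J\xi-\xi'\le3.5J$ and $rm/(1-\rho_1)\le0.1204$. Therefore $-0.277J\le d_j\le0.422J$. By (9), $-0.76J\le g_*\le0.277J$, and
$$|\xi_*'|\le(0.284+0.422+1.87\cdot0.422)J<1.5J .$$

In both subcases the new pair has type B, and the induction is complete. ∎

### C. The capacity

The upper bound and the construction now meet.

**Theorem 2.** *Let $0<p\le1/5$. For every $n$, Construction 1 is the unique optimal input of the overlapping channel, and $C_n=\ln\sum_{\mathbf y}e^{-F(\mathbf y)}$ with $F$ as in (4). The capacity is*
$$C(p)=C(1-p)=\ln\Lambda(p)-\frac{h(p)}{2(1-p)}.$$

*Proof.* By Lemmas 2, 4, and 5, equality holds in Lemma 1. The limit of $n^{-1}\ln Z_F$ was computed in the proof of Theorem 1. ∎

Table I lists some values, obtained by solving (2) with a truncated even power series. For comparison, the last column shows the upper bound $h(\frac{1-pq}2)-\frac12h(p)$ of [8] on the rate of uniform independent inputs.

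**Table I. Capacity of the overlapping channel**

| $p$ | $\Lambda(p)$ | Capacity (bits) | Uniform input, at most (bits) |
|---|---|---|---|
| 0.05 | 2.0120 | 0.8579 | 0.8552 |
| 0.10 | 2.0392 | 0.7674 | 0.7597 |
| 0.15 | 2.0806 | 0.6983 | 0.6834 |
| 0.20 | 2.1378 | 0.6449 | 0.6205 |

**Remark 1.** Lemma 5 requires some restriction on $p$. Let $\mathbf x$ be alternating except for one run of length three at its center. Then (6) has four terms, and as $n\to\infty$,
$$\frac{q^{\omega(\mathbf x)}P(\mathbf x)}{Q(\mathbf x)}\ \longrightarrow\ 1+r^2-re^{4Jr/(1-r)}-re^{-4J/(1-r)} .$$
The inequality $e^{4Jr/(1-r)}>r+1/r$ holds at $p=0.27$, and by monotonicity it holds on $[0.27,1/2)$. The limit is negative on that interval.

## V. Non-Overlapping Grains of Bounded Length

We turn to the channel of Definition 3, with $n>b$. The grains with at least two cells form a pattern $G$. Its probability is $w(G)/Z$, where $w(G)=\prod_{\gamma\in G}w_\gamma$ and $Z=\sum_Gw(G)$. For an interval $\gamma$ of length $\ell$,
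$$w_\gamma=\begin{cases}p_\ell/p_1^{\ell}&\text{if }\gamma\subseteq[2,n-1],\\ (p_\ell+\dots+p_b)/p_1^{\ell-1}&\text{otherwise.}\end{cases}$$
Every weight is at most $w=\varepsilon/p_1^b$. Below, "small $\varepsilon$" means below a threshold that depends only on $b$ and $\delta$, and never on $n$.

**Definition 4.** A function on $\{\pm1\}^n$, given for each $n$, is *$\delta$-local* if it is a sum $\sum_If_I$ over intervals $I\subseteq[n]$ with the following properties:

1. $f_I$ depends only on the cells in $I$, and $|f_I|\le\delta^{|I|}$.
2. For $I\subseteq[2,n-1]$, the term $f_I$ is a translate of a function $f_{|I|}$ that does not depend on $n$.

We show that $H$ is local, that $W^{-1}$ preserves locality, and that locality implies positivity.

**Lemma 6.** *For every $\delta>0$ and small $\varepsilon$, the function $H$ is $\delta$-local.*

*Proof.* Let $\eta_k(x_1^k)$ be the entropy of $Y_k$ given $Y_1^{k-1}$ when the input is $x_1^k$, and let $\eta_0=0$. Put
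$$f_k=\eta_k(x_1^k)-\eta_{k-1}(x_2^k).$$
The chain rule gives $H(\mathbf x)=\sum_If_{|I|}(\mathbf x_I)$. Since $\Pr(Y_k\ne x_k)\le b\varepsilon$, we have $|f_k|\le h(b\varepsilon)$ for small $\varepsilon$. This settles $k<16b$.

Let $k\ge16b$. Use one partition to generate outputs $\mathbf Y$ on $[1,k]$ and $\mathbf Y'$ on $[2,k]$. They agree beyond cell $b$. Let $\alpha$ be the conditional probability that $Y_k=1$ given the earlier symbols of $\mathbf Y$, and define $\alpha'$ in the same way from $\mathbf Y'$. Then $f_k=\mathbb E[h(\alpha)-h(\alpha')]$.

Consider the cuts between cells $c$ and $c+1$ for $c=4b,8b,\dots,4bm$, where $m=\lfloor k/(4b)\rfloor-1\ge k/(8b)$. Call a cut *clean* if $\mathbf Y=\mathbf x$ on $[c-b,c+b]$. Let $N$ be the number of clean cuts.

Condition on the outputs before cell $k$, and draw patterns $G,G'$ independently from the two posterior laws. Suppose some cut is crossed by neither pattern. Exchanging their parts to the right of the first such cut preserves probability and exchanges the two last output symbols. Hence $|\alpha-\alpha'|$ is at most the probability that every clean cut is crossed by $G$ or by $G'$.

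At most $b^2$ letters cross a given cut. Deleting a letter that crosses a clean cut does not change the output. Under either posterior, $j$ prescribed clean cuts are therefore all crossed with probability at most $(b^2w)^j$. It follows that $|\alpha-\alpha'|\le(2b^2w)^N$.

If a cut is not clean, one of at most $3b^2$ letters near it is present, and these sets of letters are disjoint for different cuts. So $j$ prescribed cuts all fail to be clean with probability at most $(3b^2w)^j$. The binomial theorem gives $\mathbb E|\alpha-\alpha'|\le(5b^2w)^m$.

Finally, $|h(\alpha)-h(\alpha')|\le h(|\alpha-\alpha'|)\le2\sqrt{|\alpha-\alpha'|}$. Thus $|f_k|\le2(5b^2w)^{k/(16b)}\le\delta^k$ for small $\varepsilon$. ∎

Let $V_\gamma$ be the transition matrix that copies the first cell of $\gamma$ to all of $\gamma$. These matrices commute for disjoint intervals. Extend $V$ and the weights multiplicatively to heaps. Then $W=Z^{-1}\sum_Gw(G)V_G$. For $w\le u_0$, identity (3) and Claim 1 give the absolutely convergent expansion

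$$W^{-1}=Z\sum_\Theta(-1)^{|\Theta|}w(\Theta)V_\Theta. \tag{10}$$

**Lemma 7.** *For every $\delta>0$ and small $\varepsilon$, the function $F=W^{-1}H$ is $\delta$-local.*

*Proof.* Apply Lemma 6 with a parameter $\delta'$, and fix a term $f_I$. Each heap factors uniquely as $\Pi\Theta'$, where all letters of $\Theta'$ avoid $I$ and every letter that can be written last in $\Pi$ meets $I$. Indeed, $\Theta'$ is the largest final factor that avoids $I$.

We have $V_{\Theta'}f_I=f_I$. By (3), the signed weights of the heaps $\Theta'$ sum to $1/Z_I$, where $Z_I$ is the total weight of the patterns avoiding $I$. Therefore

$$W^{-1}f_I=\frac Z{Z_I}\sum_\Pi(-1)^{|\Pi|}w(\Pi)V_\Pi f_I. \tag{11}$$

For small $\varepsilon$, we have $Z/Z_I\le(1+w)^{b^2|I|}\le2^{|I|}$.

Each letter of $\Pi$ is joined to $I$ by a chain of overlapping letters. The union of $I$ and these letters is thus an interval $K$ with $|K|\le|I|+b|\Pi|$, and $V_\Pi f_I$ depends only on the cells in $K$. Let $\psi_K$ be the sum, over all $I$, of the terms in (11) with union $K$.

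Put $\rho=\max\{2\delta',(w/u_0)^{1/b}\}$. When $\rho\le1$, Claim 1 gives
$$|\psi_K|\le|K|^2\rho^{|K|}2^{|K|}\le(8\rho)^{|K|}.$$
Choose $\delta'$ and $\varepsilon$ so that $8\rho\le\min(\delta,1)$.

For $K\subseteq[2,n-1]$, all the weights involved are translation invariant. So is $Z_I/Z$, which is the stationary probability that every cell of $I$ is a grain by itself. This proves the second property in Definition 4. ∎

The next proof is a one-dimensional cluster expansion, in the manner of [21].

**Lemma 8.** *Suppose $F=\sum_K\psi_K$ is $\delta$-local with $\delta\le1/256$, and $64^bw\le u_0$. Then all entries of $QW^{-1}$ are positive.*

*Proof.* Write $e^{-F}=\prod_K(1+\chi_K)$, where $\chi_K=e^{-\psi_K}-1$ and $|\chi_K|\le2\delta^{|K|}$. By (10), the entry at $\mathbf x$ is a positive multiple of
$$\Xi_n=\sum_{\Theta,\mathcal K}(-1)^{|\Theta|}w(\Theta)\sum_{\mathbf y}V_\Theta(\mathbf y,\mathbf x)\prod_{K\in\mathcal K}\chi_K(\mathbf y),$$
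where $\mathcal K$ ranges over all sets of intervals.

Group the letters of $\Theta$ and the members of $\mathcal K$ into clusters connected by overlap. Distinct clusters fill disjoint intervals. Outside these intervals $\mathbf y=\mathbf x$ is forced, so each term factors over the clusters. Hence $\Xi_n$ is the sum of $\prod_I\zeta_I$ over all families of disjoint intervals in $[n]$, where $\zeta_I$ is the total contribution of the single clusters that fill $I$.

Let $|I|=\ell$. A cluster that fills $I$ has $b|\Theta|+\sum_{K\in\mathcal K}|K|\ge\ell$, and there are $2^\ell$ choices of $\mathbf y_I$. Therefore
$$|\zeta_I|\le\frac{2^\ell}{64^{\ell}}\;\sum_{\Theta\text{ in }I}(64^bw)^{|\Theta|}\;\prod_{K\subseteq I}\big(1+2(64\delta)^{|K|}\big)\le8^{-\ell}.$$
Here the sum is at most $2^\ell$ by Claim 1, and the product is at most $e^{2\ell/3}\le2^\ell$.

Let $\Xi_j$ be the sum restricted to families in $[j]$, with $\Xi_0=1$. Then
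$$\Xi_j=\Xi_{j-1}+\sum_{\ell=1}^j\zeta_{[j-\ell+1,\,j]}\,\Xi_{j-\ell}.$$
Since $\sum_{\ell\ge1}8^{-\ell}2^{\ell-1}<1/2$, induction gives $\Xi_j\ge\Xi_{j-1}/2>0$. ∎

Let $\psi_1,\psi_2,\dots$ be the translation-invariant terms obtained from (11). For $k\ge2$, form the $2^{k-1}\times2^{k-1}$ matrix whose entry from $y_1^{k-1}$ to $y_2^k$ is $\exp(-\sum_{j\le k}\psi_j(y_1^j))$ and whose other entries are zero. Denote its largest eigenvalue by $\Lambda_k$.

**Theorem 3.** *For every $b\ge2$ and $0<\delta\le1/256$ there is $\varepsilon_0>0$ such that the non-overlapping channel has the following properties whenever $\varepsilon\le\varepsilon_0$. For all $n>b$,*
$$C_n=\ln\sum_{\mathbf y}e^{-(W^{-1}H)(\mathbf y)},$$
*and the unique optimal input is the strictly positive vector $QW^{-1}$. The capacity is $C=\lim_k\ln\Lambda_k$, and $|C-\ln\Lambda_k|\le2\delta^{k+1}$.*

*Proof.* The statements about block length $n$ follow from Lemmas 1, 7, and 8. Discard the terms of $F$ on intervals longer than $k$, and those within $k$ cells of either end. This changes $F$ by at most $2n\delta^{k+1}+O_k(1)$. The resulting partition sum has exponential growth rate $\Lambda_k$, by the Perron–Frobenius theorem. ∎

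## VI. Worst-Case Grain-Errors

We return to the combinatorial model of [4]. Let $M_L(n,t)$ be the largest size of a code for which no word lies in the error-balls of more than $L$ codewords. Let $M^*(n,t)$ be the least total mass of a nonnegative weight function that gives every ball $\mathcal B_t(\mathbf x)$ weight at least one. This is the linear program used in [4], also called the generalized sphere-packing bound [22]. Summing over codewords gives

$$M_L(n,t)\le L\,M^*(n,t). \tag{12}$$

For the Z-channel, this program was studied in [22] and the list-decoding capacity was found in [23]. Define
$$R(\tau)=\max_{0<\lambda\le1}\ \ln\big(\lambda^\tau(2-\lambda)\big)=(1+\tau)\Big(\ln2-h\big(\tfrac\tau{1+\tau}\big)\Big).$$
The maximum is attained at $\lambda=2\tau/(1+\tau)$.

Errors do not affect the first cell. Apart from that cell, a word of length $m+1$ is described by the indicator $\mathbf z\in\{0,1\}^m$ of its boundaries. An error vector is any binary $\mathbf e\le\mathbf z$, and its weight is $|\mathbf e|$. It changes $\mathbf z$ into the word $\mathbf z\circ\mathbf e$ with entries $z_i+e_i+e_{i-1}\bmod2$, where $e_0=0$. Distinct error vectors give distinct words.

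### A. A lower bound

**Lemma 9.** *For $0<\tau<1$, $\eta>0$, and an integer $L\ge1/\eta$,*
$$M_L(n,\lfloor\tau n\rfloor)\ge e^{n(R(\tau)-\eta)-o(n)}.$$

*Proof.* Put $m=n-1$ and $\lambda=2\tau/(1+\tau)$. For each $\mathbf v\in\{0,1\}^m$,

$$\sum_{\mathbf e\le\mathbf z:\ \mathbf z\circ\mathbf e=\mathbf v}(1-\lambda)^{m-|\mathbf z|}\lambda^{|\mathbf e|}=1, \tag{13}$$

where the sum is over both $\mathbf z$ and $\mathbf e$. To see this, choose the pairs $(z_i,e_i)$ from left to right. If $v_i\ne e_{i-1}$, the only choice is $(1,0)$, with weight one. Otherwise the choices are $(0,0)$ and $(1,1)$, with weights $1-\lambda$ and $\lambda$.

Choose $k$ with $\binom mk(1-\lambda)^k\ge(2-\lambda)^m/n$, and let $\mathbf z$ be a uniform word with $k$ zeros. By (13), its ball contains a given $\mathbf v$ with probability at most
$$n(2-\lambda)^{-m}\lambda^{-\tau n}=e^{-nR(\tau)+o(n)}.$$
We may assume $\eta<R(\tau)$. Draw $\lceil e^{n(R(\tau)-\eta)}\rceil$ such words independently. The probability that some $\mathbf v$ lies in $L+1$ of their balls is at most $2^ne^{-(L+1)\eta n+o(n)}$, which tends to zero. When this event fails, no word was drawn more than $L$ times, so removing repetitions gives the required code. ∎

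### B. A matching weight function

We first charge a price $\lambda$ for each error instead of limiting the number of errors.

**Construction 2.** Let $\tilde{\mathbf v}$ be $\mathbf v$ with its first bit complemented, the empty word being left unchanged. Give the empty word weight one, and define
$$\nu_\lambda(0\mathbf v)=\nu_\lambda(\mathbf v),\qquad \nu_\lambda(1\mathbf v)=\max\{0,\ \nu_\lambda(\mathbf v)-\lambda\nu_\lambda(\tilde{\mathbf v})\}.$$

An error in the first position replaces the output $1\mathbf v$ by $0\tilde{\mathbf v}$. Since $\nu_\lambda(1\mathbf v)+\lambda\nu_\lambda(0\tilde{\mathbf v})\ge\nu_\lambda(\mathbf v)$, induction on the length shows that $\nu=\nu_\lambda$ satisfies

$$\sum_{\mathbf e\le\mathbf z}\lambda^{|\mathbf e|}\nu(\mathbf z\circ\mathbf e)\ge1\quad\text{for all }\mathbf z. \tag{14}$$

It follows that $\nu=\nu_{\lambda'}$ also satisfies (14) whenever $\lambda'\le\lambda$. The next claim is proved in Appendix A.

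**Claim 3.** *Let $0<\tau\le1/8$, $0<\lambda\le1$, and $m\ge1$. Some $\nu\ge0$ on $\{0,1\}^m$ satisfies (14) and has total mass at most $4e^{mR(\tau)}\lambda^{-\tau m}$.*

**Theorem 4.** *For $0<\tau\le1/8$,*
$$\lim_{n\to\infty}\frac{\ln M^*(n,\lfloor\tau n\rfloor)}n=\lim_{L\to\infty}\ \limsup_{n\to\infty}\frac{\ln M_L(n,\lfloor\tau n\rfloor)}n=R(\tau).$$
*The same holds with $\liminf$ in place of $\limsup$.*

*Proof.* By (12) and Lemma 9, only an upper bound on $M^*$ is needed. Fix $m$. Normalize the weights of Claim 3 for $\lambda=e^{-j/m}$, $0\le j\le\lceil m/\tau\rceil$. Let $\pi$ be the average of these distributions and the uniform distribution. Write $\pi_d(\mathbf z)$ for the mass of the words reached from $\mathbf z$ by exactly $d$ errors.

Put $K=12(m+1)(m/\tau+3)$. Then

$$\max_d\ \lambda^{d-\tau m}\pi_d(\mathbf z)\ge e^{-mR(\tau)}/K\qquad\text{for all }\mathbf z\text{ and }0<\lambda\le1. \tag{15}$$

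For $\lambda\ge e^{-1/\tau}$, this follows from (14) at a neighboring grid point, since moving to that point changes $\lambda^{d-\tau m}$ by a factor less than three. For smaller $\lambda$, use $d=0$ and the uniform component of $\pi$.

Split a word $\mathbf x$ into $k=\lfloor n/(m+1)\rfloor$ blocks of length $m+1$ and a remainder. Let $\mathbf z_1,\dots,\mathbf z_k$ describe the boundaries inside the blocks. Call $(d_1,\dots,d_k)$ a *selection at $\lambda$* if each $d_j$ maximizes $\lambda^d\pi_d(\mathbf z_j)$. Since $\pi$ has full support, there is $\lambda_0=\lambda_0(m,\tau)>0$ such that zero is the only selection for $\lambda\le\lambda_0$.

The set of $\lambda\in[\lambda_0,1]$ that admit a selection with sum at most $\tau km$ is closed. Take its largest element $\lambda$. If $\lambda<1$, a limit from the right gives another selection at $\lambda$ with sum greater than $\tau km$. Changing one coordinate at a time then gives a selection whose sum lies in $(\tau km-m,\ \tau km]$. Whether $\lambda<1$ or $\lambda=1$, (15) yields a selection with
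$$\sum_jd_j\le\tau n,\qquad \prod_j\pi_{d_j}(\mathbf z_j)\ge\lambda_0^m\big(e^{-mR(\tau)}/K\big)^k .$$

Define a distribution on words of length $n$ by making the blocks independent, each with a uniform first cell and with boundaries distributed as $\pi$. The remainder is uniform. Errors that avoid the first cell of every block act on the blocks separately. Every ball $\mathcal B_{\lfloor\tau n\rfloor}(\mathbf x)$ therefore has mass at least $2^{-k-m}\lambda_0^m(e^{-mR(\tau)}/K)^k$. Rescaling this distribution gives
$$\limsup_{n\to\infty}\frac{\ln M^*(n,\lfloor\tau n\rfloor)}n\le\frac{mR(\tau)+\ln(2K)}{m+1}.$$
Let $m\to\infty$. ∎

**Remark 2.** At $\tau=1/8$ the list-decoding capacity is $0.5588\ldots$ bits per cell, while unique decoding permits exactly $1/2$ bit [7]. Thus no choice of weights in the linear program of [4] gives the correct exponent for unique decoding at this point.

## VII. Conclusion and Future Work

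We determined the capacity of the overlapping grain-error channel for $\min(p,1-p)\le1/5$, the capacity of non-overlapping media with few long grains, and the list-decoding capacity for $\tau\le1/8$. The following problems are not settled here:

1. The capacity for $1/5<p<4/5$, including the Ising channel $p=1/2$. Theorem 1 gives an upper bound for $p<1/2$, but by Remark 1 the construction cannot reach $p=0.27$.
2. A practical value of the threshold $\varepsilon_0$ in Theorem 3. Our estimates give only a very small one.
3. The list-decoding capacity for $\tau>1/8$, and the unique-decoding rate for $\tau<1/8$.
4. Efficient codes that attain these capacities, and corresponding results for two-dimensional media.

## Appendix A. Proof of Claim 3

Attach to $\mathbf v$ the pair $(a,c)=(\nu_\lambda(0\mathbf v),\nu_\lambda(1\mathbf v))$, which satisfies $0\le c\le a$. The empty word has the pair $(1,1-\lambda)$. The pairs of $0\mathbf v$ and $1\mathbf v$ are
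$$(a,\ a-\lambda c)\qquad\text{and}\qquad(c,\ (c-\lambda a)_+),$$
where $u_+=\max(u,0)$. The total mass at length $m$ is the sum of $a+c$ over the words of length $m-1$.

If $\lambda\le1/4$, the ratio $c/a$ stays in $[1/2,1]$ and no truncation occurs. The mass is then exactly $(2-\lambda)^m$, and the claim follows from the definition of $R(\tau)$.

For larger $\lambda$, suppose that $\beta\ge1$ and that a positive function $\phi$ on $[0,1]$ satisfies $\max\phi\le2\min\phi$ and

$$\phi(1-\lambda\sigma)+\sigma\phi\big((1-\lambda/\sigma)_+\big)\le\beta\phi(\sigma). \tag{16}$$

The second term is read as zero at $\sigma=0$. Then $\sum a\,\phi(c/a)$, taken over the nonzero pairs, grows by a factor of at most $\beta$ at each step. So the mass at length $m$ is at most $4\beta^m$.

If $\phi$ is convex and nondecreasing, the left side of (16) is convex in $\sigma$, because its second term is the perspective of a convex function. For piecewise linear $\phi$ it therefore suffices to check (16) at the nodes. We treat three ranges and show in each that

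$$\beta\lambda^{1/8}\le\tfrac74\cdot4^{-1/8}=1.4715\ldots \tag{17}$$

*Range $1/4\le\lambda\le1/2$.* Put $u=\lambda-1/4$ and
$$\beta=\frac74-\frac{7u}8+\frac{u^2}2=2-\frac{9\lambda}8+\frac{\lambda^2}2 .$$
Let $\phi$ interpolate linearly between
$$\phi(0)=\frac35+\frac u6,\qquad\phi(\tfrac12)=\frac34+\frac u8,\qquad\phi(1)=1 .$$
This function is convex and increasing. At $\sigma=1$, (16) is an equality. At $\sigma=1/2$, the right side exceeds the left by $\frac3{160}u+\frac{11}{192}u^2+\frac1{16}u^3$. At $\sigma=0$ we need $\beta\phi(0)\ge1$. This product decreases on $0\le u\le1/4$ and equals $385/384$ at $u=1/4$.

The derivative of $\beta\lambda^{1/8}$ has the sign of $(4\lambda-1)(17\lambda-16)$, which is nonpositive in this range. This proves (17).

*Range $1/2\le\lambda\le3/5$.* Use the weights $\nu_{1/2}$, for which $\beta=25/16$. Then $\beta\lambda^{1/8}<1.466$.

*Range $3/5\le\lambda\le1$.* Take $\beta=1-\lambda+\sqrt{1+\lambda^2}$ and $\phi(\sigma)=1+(\beta-1)\sigma$. Then (16) is an equality at both endpoints. By convexity, $\beta\le1.795-0.38\lambda$. The function $\lambda^{1/8}(1.795-0.38\lambda)$ decreases in this range and is less than $1.471$ at $\lambda=3/5$.

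Finally, for $\lambda\ge1/4$ and $\tau\le1/8$, inequality (17) gives
$$\beta\lambda^\tau\le\tfrac74\cdot4^{-1/8}\lambda^{\tau-1/8}\le\tfrac74\cdot4^{-\tau}\le e^{R(\tau)}.$$
Hence $4\beta^m\le4e^{mR(\tau)}\lambda^{-\tau m}$. ∎
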